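\documentclass[10pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sy}{\mathrm{sym}}
\newcommand{\sk}{\mathrm{skew}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\title{Steady micropolar electrorheological fluid flows\\ in rough and degenerate electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

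\begin{abstract}
We construct steady flows of a micropolar electrorheological fluid for every square integrable electric field $E$ for which the Sobolev space with weight $|E|^2$ is defined, and for every bounded measurable shear exponent with $p^->\frac{2d}{d+2}$. The balance of angular momentum holds for all test functions, also across the zeros of $E$, with the convective term taken as a limit of truncations. Near isolated zeros of order $k$ this term converges absolutely if $p^->\frac{2(d+k)}{d+2}$. In three dimensions this bound is optimal for every $k$. In the plane we show that the standard model can fail to have distributional solutions for generic data.

\smallskip\noindent\emph{Keywords:} micropolar electrorheological fluids, degenerate weights, Lipschitz truncation, renormalized solutions, non-existence.\quad \emph{MSC:} 35Q35, 35J92, 46E35.
\end{abstract}

\section{Introduction}

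We consider, in a bounded domain $\Omega\subset\R^d$, $d\ge2$, the system\footnote{The micro-rotation takes values in $\R^m$, and $\ve\colon\R^m\to\R^{d\times d}_{\sk}$ is an injective linear map with adjoint $\ve^*$. In the physical case $d=m=3$ it is given by the Levi-Civita tensor. For planar flows $m=1$.}
\begin{equation}\label{sys}
\begin{aligned}
-\Div S+\Div(v\otimes v)+\nabla\pi&=f,\qquad \Div v=0&&\text{in }\Omega,\\
-\Div N+\Div(\om\otimes v)&=\ell-\ve^*S&&\text{in }\Omega,\\
v=0,\qquad\om&=0&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
It governs the velocity $v$, the pressure $\pi$ and the micro-rotation $\om$ of a micropolar electrorheological fluid driven by a force $f$ and a couple $\ell$. The extra stress $S$ and the couple stress $N$ depend on an electric field $E$, which is determined beforehand from
\begin{equation}\label{max}
\Div E=0,\quad\operatorname{curl}E=0\quad\text{in }\Omega,\qquad E\cdot n=E_0\cdot n\quad\text{on }\partial\Omega .
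\end{equation}
With $D=Dv=(\nabla v)^{\sy}$ and $R=R(v,\om)=(\nabla v)^{\sk}+\ve\om$, the standard example is, up to material constants and anisotropic terms,
\begin{equation}\label{model}
\begin{aligned}
S&=(1+|E|^2)(1+|D|)^{p-2}D+|E|^2(1+|R|)^{p-2}R,\\
N&=|E|^2(1+|\nabla\om|)^{p-2}\nabla\om,
\end{aligned}
\end{equation}
where the shear exponent is $p=\hat p(|E|^2)$. The energy thus controls $\om$ only with the weight $|E|^2$.

The model is due to Eckart and R\r{u}\v{z}i\v{c}ka \cite{ER}. Ettwein, R\r{u}\v{z}i\v{c}ka and Weber \cite{ERW} found steady solutions for constant $p$, under either a Muckenhoupt condition on $|E|^2$ or a lower bound for $p$ above $\frac{2d}{d+2}$. Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR1} reached $p^->\frac{2d}{d+2}$ for log-H\"older continuous exponents, and in \cite{KR2} they removed the global log-H\"older condition. To our knowledge these are the best available results. Both require $E$ to be smooth and bounded. Moreover, \cite{KR1} obtains the balance of angular momentum only for test functions whose gradient is integrable against a negative power of $|E|$. This leaves open whether the balance holds across the zeros of $E$.

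We improve the main theorem of \cite{KR1} in three respects.
\begin{itemize}
\item The field need not be bounded, continuous, or bounded away from zero on any ball. It suffices that $E\in L^2(\Omega)$ and that $|E|^2$ is an admissible weight, which is the condition used in \cite{KR1} to define the solution space. The exponent is then merely measurable (Theorem~\ref{main}).
\item All test functions are allowed, with $\om\otimes v$ understood as a limit of truncations, and the energy inequality holds (Theorem~\ref{main}). If the zeros of $E$ are isolated and of order at most $k$, and if $p^->\frac{2(d+k)}{d+2}$, the solution is distributional in all of $\Omega$ (Theorem~\ref{thr}). For non-degenerate zeros in three dimensions, $p^-\ge\frac85$ suffices.
\item This threshold is optimal for $d=3$ and every $k$ in the class of stresses considered here (Theorem~\ref{ex3}). For $d=k=2$ it is optimal even for \eqref{model} with constant $p$, and non-existence just below it is generic (Theorem~\ref{ex2}). So the restriction on the test functions in \cite{KR1} cannot simply be deleted.
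\end{itemize}

As in \cite{FMS,DMS,KR1}, the stresses are identified by Lipschitz truncation. We obtain a truncation for arbitrary admissible weights from Allard's strong constancy lemma \cite{Al}. This is in the spirit of \cite{DR,ABM}, and the link between closability and vector fields with integrable divergence is classical, cf.\ \cite{Zh}. The truncation is used in a pointwise variant of the div-curl lemmas of \cite{CDM,BuDS}. Truncating a potential of the velocity is an idea from \cite{BDS}, and renormalization goes back to \cite{DL}.

\smallskip\emph{Outline.} Section~\ref{s2} fixes the spaces and collects tools. Section~\ref{s3} treats the electric field, Section~\ref{s4} the weak stability of the stresses, and Section~\ref{s5} existence. Section~\ref{s6} contains the threshold and the counterexamples.

\section{Preliminaries}\label{s2}

\subsection{Notation and function spaces}

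We write $\sigma=|E|^2$, $\varrho=1+\sigma$, $(\nabla u)_{ij}=\partial_ju_i$ and $\langle a,b\rangle=\int_\Omega a\cdot b\,dx$. The divergence acts on rows. The centred maximal operator is $M$, the fundamental solution of the Laplacian is $\Gamma$, and functions on $\Omega$ are extended by zero. The exponent $p$ is measurable, with essential bounds $1<p^-\le p^+<\infty$. The space $L^{p(\cdot)}(\sigma)$, with Luxemburg norm $\|\cdot\|_{p,\sigma}$, is separable and reflexive. Its dual under the pairing $\int ab\,\sigma$ is $L^{p'(\cdot)}(\sigma)$, cf.\ \cite{DHHR}.

\begin{assumption}\label{assE}
The field $E\in L^2(\Omega)$ is non-zero a.e., and $\sigma$ is admissible: if $u_n\in C_0^\infty(\Omega)$, $u_n\to0$ and $\nabla u_n\to g$ in $L^{p(\cdot)}(\sigma)$, then $g=0$.
\end{assumption}

Put $A(v,\om)=\nabla v+\ve\om=Dv+R(v,\om)$. The energy space $X$ is the completion of $C^\infty_{0,\Div}(\Omega)\times C_0^\infty(\Omega)^m$ in the norm
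\[
\|(\varphi,\psi)\|_X=\|D\varphi\|_{p,\varrho}+\|R(\varphi,\psi)\|_{p,\sigma}+\|\nabla\psi\|_{p,\sigma}.
\]
By Korn's inequality, a Cauchy sequence $(\varphi_n,\psi_n)$ converges to some $(v,\om)$ in $W^{1,p^-}_0(\Omega)\times L^{p^-}(\min\{1,\sigma\})$. If $\om=0$, Assumption~\ref{assE} applied to $\arctan\psi_{n,i}$ shows that $\nabla\psi_n\to0$. So $X$ is a reflexive space of pairs of functions, and $\nabla\om:=\lim\nabla\psi_n$ is well defined. It is the weak gradient on every open set where $\sigma$ is bounded below. If $E$ is bounded and $p$ is log-H\"older continuous, Korn's inequality in $L^{p(\cdot)}$ shows that $X$ is the space $V_{p(\cdot)}(\Omega)\times H_0^{1,p(\cdot)}(\Omega;|E|^2)$ of \cite{KR1}.

Fix $q>\max\{d,p^+\}$. Let $Y$ be the closure of $C_0^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{q,\varrho}$. It embeds compactly into $C(\ol\Omega)$ and, by mollification, contains all compactly supported Lipschitz functions. The closure $X_q$ of $C^\infty_{0,\Div}(\Omega)\times C_0^\infty(\Omega)^m$ in $Y^{d+m}$ embeds into $X$.

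\subsection{Auxiliary results}

A sequence $(Z^n)$ that is bounded in measure on a bounded set generates, along a subsequence, a Young measure $(\nu_x)$, cf.\ \cite{Ba}. We write $\ol{f(Z^n)}(x)=\int f(x,\xi)\,d\nu_x(\xi)$. If $f$ is a Carath\'eodory function and $f(\cdot,Z^n)$ is equi-integrable, this is the weak $L^1$-limit. If $f$ is lower semicontinuous in $\xi$ and $f(\cdot,Z^n)$ has a fixed integrable lower bound, then $\int\ol{f(Z^n)}\le\liminf\int f(\cdot,Z^n)$. Components that converge a.e.\ behave as constants under the bar. Only countably many sequences will occur, so we may assume that all their joint Young measures and weak limits exist.

The first lemma is the classical second order Lipschitz truncation \cite{Liu,BH}.

\begin{lemma}\label{trunc}
Let $U\in W^{2,s}(\R^d)$, $s>1$, and $\lambda>0$. There is $U_\lambda$ with $\|U_\lambda\|_{W^{2,\infty}}\le c(d)\lambda$ that equals $U$ a.e.\ on $\{M(|U|+|\nabla U|+|\nabla^2U|)\le\lambda\}$.
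\end{lemma}

The next one is a form of Allard's lemma \cite{Al}.

\begin{lemma}\label{allard}
For each $\kappa>0$ there is $\epsilon>0$ with the following property. Let $B$ be a ball of radius $r$, and let $f\colon B\to[0,1]$ satisfy $\nabla f=\Div F+g$ with $\fint_B(|F|+r|g|)\le\epsilon$. Then $\fint_B|f-a|<\kappa$ for some $a\in\R$.
\end{lemma}

\begin{proof}
By scaling, $B$ is the unit ball. Take counterexamples $f_n$ with $F_n,g_n\to0$ in $L^1$. For $\eta\in C_0^\infty(B)$ we have $\nabla(\eta f_n)=\Div(\eta F_n)+k_n$ with $k_n$ bounded in $L^1$. Hence
\[
\eta f_n-\partial_i\Gamma*k_{n,i}=\partial_i\partial_j\Gamma*(\eta F_{n,ij}).
\]
After mollifying, the Calder\'on--Zygmund weak $(1,1)$ estimate bounds the left-hand side in $L^{1,\infty}$ by $c\|F_n\|_1$. The functions $\partial_i\Gamma*k_{n,i}$ are precompact in $L^1_{\loc}$. So $(f_n)$ is precompact in measure, and hence in $L^1(B)$. Every limit has zero gradient, a contradiction.
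\end{proof}

\begin{lemma}\label{local}
Let $H^n\ge0$ be equi-integrable and supported in a fixed ball. For $\lambda\in\N$ let $b_\lambda$ be the weak-$*$ limit of $\chi_{\{MH^n>\lambda\}}$. Then, for a.e.\ $x$ and all large $\lambda$,
\[
b_\lambda(x)\le c(d)\,\lambda^{-1}\,\ol{(H^n-\lambda/2)_+}(x).
\]
\end{lemma}

\begin{proof}
Let $O_\lambda=\{M\ol{H^n}<\lambda\}$ and fix a ball $B$ of radius $\rho$. For $x\in B\cap O_\lambda$, the monotone functions $r\mapsto\int_{B_r(x)}H^n$ converge uniformly. So for large $n$ all means of $H^n$ over $B_r(x)$ with $r\ge\rho$ are below $\lambda$. For such $n$, $MH^n(x)>\lambda$ implies $M(\chi_{2B}(H^n-\lambda/2)_+)(x)>\lambda/2$. The weak $(1,1)$ estimate gives
\[
\int_{B\cap O_\lambda}b_\lambda\le\frac c\lambda\int_{2B}\ol{(H^n-\lambda/2)_+}.
\]
Now apply Lebesgue's differentiation theorem, and note that a.e.\ $x$ lies in $O_\lambda$ for large $\lambda$.
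\end{proof}

\begin{lemma}\label{divcurl}
Let $a^n,\tau^n$ be bounded in measure, and let $|a^n_\lambda|\le c\lambda$ for $\lambda\in\N$. Let $b_\lambda$ be the weak-$*$ limit of $\chi_{\{a^n_\lambda\ne a^n\}}$. Assume that, a.e.\ on a measurable set $K$,
\[
\ol{|a^n|^p+|\tau^n|^{p'}}<\infty,\qquad\limsup_{\lambda\to\infty}\lambda^pb_\lambda<\infty,\qquad\ol{\tau^n\cdot a_\lambda^n}=\ol{\tau^n}\cdot\ol{a^n_\lambda}\quad\text{for all }\lambda .
\]
Then $\ol{\tau^n\cdot a^n}=\ol{\tau^n}\cdot\ol{a^n}$ a.e.\ on $K$.
\end{lemma}

\begin{proof}
Fix $x$, so that $p=p(x)$ is a number. Regard $(a,\tau,a_\lambda)$ as a random vector whose law is the joint Young measure at $x$. By lower semicontinuity, the event $\{a\ne a_\lambda\}$ has probability at most $b_\lambda(x)$. Hence $\|a-a_\lambda\|_p\le\|a\|_p+c\lambda b_\lambda^{1/p}$ is bounded in $\lambda$. The covariance of $\tau$ and $a$ equals that of $\tau$ and $a-a_\lambda$. It is therefore at most $\|(\tau-\ol\tau)\chi_{\{a\ne a_\lambda\}}\|_{p'}\|a-a_\lambda\|_p$ in modulus, which tends to zero.
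\end{proof}

\section{The electric field $E$}\label{s3}

Assumption~\ref{assE} holds if $E\in L^2(\Omega)$ and $\sigma^{-1/(p^--1)}$ is locally integrable on an open set of full measure. Indeed, convergence in $L^{p(\cdot)}(\sigma)$ then implies convergence in $L^1_{\loc}$ on that set. In particular it holds for every non-trivial solution $E\in L^2(\Omega)$ of \eqref{max}, because such a field is real analytic. No regularity of $E_0$ is needed.

The following theorem replaces the localization to balls on which $E$ has no zero.

\begin{theorem}\label{wtrunc}
Let Assumption~\ref{assE} hold and let $\delta>0$. There are a compact set $K\subset\Omega$ with $|\Omega\setminus K|<\delta$, a function $g\ge0$ with $g/\sigma\in L^{p'(\cdot)}(\sigma)$, and a constant $c$ such that the following holds. For all $u\in Y$ and $\lambda>0$ there is $u_\lambda$ with $\|u_\lambda\|_{W^{1,\infty}(\R^d)}\le c\lambda$ and
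\[
u_\lambda=u\quad\text{on }K\cap\{|u|\le\lambda\}\cap\{M(g|\nabla u|)\le\lambda\}.
\]
\end{theorem}

\begin{proof}
\textbf{1. A frame of vector fields.} Let $\mathcal G$ be the set of vector fields $G$ for which $G/\sigma$ and $(\Div G)/\sigma$ lie in $L^{p'(\cdot)}(\sigma)$. The annihilator of $\{(u,\nabla u):u\in C_0^\infty(\Omega)\}$ consists of the pairs $(\Div G,G)/\sigma$ with $G\in\mathcal G$. If $\xi\in L^{p(\cdot)}(\sigma)^d$ annihilates $\mathcal G/\sigma$, then $(0,\xi)$ lies in the closure of this graph, so $\xi=0$. Thus $\mathcal G/\sigma$ is dense in $L^{p'(\cdot)}(\sigma)^d$.

Approximating the unit vectors, we find a matrix field $G$ with rows in $\mathcal G$ that is invertible outside a set of measure less than $\delta/2$. Both $G$ and $\Div G$ are integrable. Put $g=|G|$ and $\kappa=2^{-d-3}$, and take $\epsilon$ from Lemma~\ref{allard}. By the theorems of Lebesgue and Egorov there are $K$, $\Lambda$ and $0<r_0<\operatorname{dist}(K,\partial\Omega)$ such that $|\Omega\setminus K|<\delta$ and
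\[
|G(x)^{-1}|\le\Lambda,\qquad\Lambda\fint_{B_r(x)}\big(|G-G(x)|+r|\Div G|\big)\le\frac\epsilon2\qquad(x\in K,\ r\le r_0).
\]

\textbf{2. Quantiles.} Let $u\in Y$, $H=g|\nabla u|$, $x\in K$ and $r\le r_0$. Choose $a\le b$ such that $\{u\le a\}$ and $\{u\ge b\}$ each fill at least the fraction $\kappa$ of $B_r(x)$, while $\{u<a\}$ and $\{u>b\}$ each fill at most this fraction. Put $I(x,r)=[a,b]$. We claim that
\begin{equation}\label{quant}
b-a\le c\,r\,MH(x).
\end{equation}
If $a<b$, take $\theta\in C^1(\R;[0,1])$ with $\theta=0$ on $(-\infty,a]$, $\theta=1$ on $[b,\infty)$ and $|\theta'|\le2/(b-a)$. For $f=\theta(u)$ we have
\[
G(x)\nabla f=\Div\big(f\,(G(x)-G)\big)+f\Div G+\theta'(u)\,G\nabla u .
\]
This is clear for smooth $u$ and extends to $Y$ by density. The mean distance of $f$ from any constant on $B_r(x)$ is at least $\kappa$. So Lemma~\ref{allard} forces $2\Lambda rMH(x)/(b-a)\ge\epsilon/2$, which is \eqref{quant}.

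\textbf{3. Chaining.} If $x,y\in K$ and $B_{r/2}(y)\subset B_r(x)$, then $I(x,r)$ meets $I(y,r/2)$, because $2\kappa(2^d+1)<1$. Since $u$ is continuous, $I(x,2^{-j}r)$ shrinks to $u(x)$. Summing \eqref{quant}, with $r=2|x-y|$, gives
\[
|u(x)-u(y)|\le c|x-y|\big(MH(x)+MH(y)\big)\qquad(x,y\in K,\ |x-y|\le r_0/2).
\]
For more distant points we use $|u|\le\lambda$. Thus $u$ is $c\lambda$-Lipschitz on the set in the statement. Extend it by McShane's lemma and cut off at height $\lambda$.
\end{proof}

\section{A weak stability lemma}\label{s4}

We view $S$ as a function of $x$ and $A=D+R$. Define
\begin{align*}
e(x,A,L)&=\varrho|A^{\sy}|^p+\sigma|A^{\sk}|^p+\sigma|L|^p,\\
e^*(x,S,N)&=\varrho|S^{\sy}/\varrho|^{p'}+\sigma|S^{\sk}/\sigma|^{p'}+\sigma|N/\sigma|^{p'}.
\end{align*}

\begin{assumption}\label{assS}
The maps $S\colon\Omega\times\R^{d\times d}\to\R^{d\times d}$ and $N\colon\Omega\times\R^{m\times d}\to\R^{m\times d}$ are Carath\'eodory functions, monotone in their second argument. There are $c>0$ and $h\in L^1(\Omega)$ with
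\begin{align*}
e^*\big(x,S(x,A),N(x,L)\big)&\le c\,e(x,A,L)+h(x),\\
S(x,A):A+N(x,L):L&\ge c^{-1}e(x,A,L)-h(x).
\end{align*}
\end{assumption}

Conditions (S.1)--(S.4) and (N.1)--(N.4) of \cite{KR1} imply this assumption, with $h=c\varrho$. For $(v,\om)\in X$ we abbreviate $S=S(\cdot,A(v,\om))$ and $N=N(\cdot,\nabla\om)$. Let $C^2_b$ denote the functions on $\R^m$ that are bounded and continuous together with their first two derivatives. For $\beta\in C_b^2$ and a compactly supported Lipschitz function $\phi$, set
\[
\mathcal R_\beta(v,\om;\phi)=\int_\Omega\big(N^\top(\nabla\beta)(\om)-\beta(\om)v\big)\cdot\nabla\phi+\phi\,S:\ve(\nabla\beta)(\om)\,dx .
\]

\begin{lemma}\label{stab}
Let Assumptions~\ref{assE} and~\ref{assS} hold and let $p^->\frac{2d}{d+2}$. Let $(v^n,\om^n)\in X_q$ converge weakly in $X$ to $(v,\om)$, and denote their stresses by $S^n,N^n$. Suppose that $\delta_n\to0$ and
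\begin{align}
|\langle S^n-v^n\otimes v^n,\nabla\varphi\rangle|&\le\delta_n\|\nabla\varphi\|_\infty,\label{h1}\\
|\mathcal R_\beta(v^n,\om^n;\phi)|&\le c\|\nabla^2\beta\|_\infty\|\phi\|_\infty+\delta_n\|\nabla\beta\|_\infty\|\nabla\phi\|_\infty\label{h2}
\end{align}
for all $\beta\in C_b^2$ and all compactly supported Lipschitz $\varphi,\phi$ with $\Div\varphi=0$. Then, along a subsequence, $\om^n\to\om$ a.e., $S^n\wto S$ and $N^n\wto N$ in $L^1(\Omega)$, and
\begin{equation}\label{lsc}
\langle S,A(v,\om)\rangle+\langle N,\nabla\om\rangle\le\liminf_{n\to\infty}\big(\langle S^n,A(v^n,\om^n)\rangle+\langle N^n,\nabla\om^n\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $A^n=A(v^n,\om^n)$. The functions $e(\cdot,A^n,\nabla\om^n)$ and $e^*(\cdot,S^n,N^n)$ are bounded in $L^1$. Since $\varrho\in L^1$, Young's inequality shows that $S^n$, $N^n$, $\sigma A^n$ and $\sigma\nabla\om^n$ are equi-integrable. Since $\sigma>0$ a.e., we get $\ol{A^n}=A(v,\om)$, $\ol{\nabla\om^n}=\nabla\om$ and
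\begin{equation}\label{mom}
\ol{|A^n|^p+|\nabla\om^n|^p+|S^n|^{p'}+|N^n|^{p'}}<\infty\quad\text{a.e.}
\end{equation}
By Rellich's theorem, $v^n\to v$ in $L^2$.

\textbf{1. Compactness of the micro-rotation.} Take $\delta$, $K$ and $g$ as in Theorem~\ref{wtrunc}. Fix a component $u^n=\om^n_i$ and its truncations $u^n_\lambda$. By H\"older's inequality, $H^n=g|\nabla u^n|$ is equi-integrable. For fixed $\lambda$ the $u_\lambda^n$ are precompact in $C(\ol\Omega)$. They differ from $u^n$ on a set of measure at most $\delta+c/\lambda+\sup_n|\{|u^n|>\lambda\}|$, and the last term tends to zero as $\lambda\to\infty$. As $\delta$ is arbitrary, $(u^n)$ is precompact in measure. Since $\om^n\wto\om$ in $L^{p^-}(\min\{1,\sigma\})$, a subsequence converges to $\om$ a.e.

\textbf{2. The couple stress.} We may assume that $u_\lambda^n\to u_\lambda$ uniformly on $\Omega$ for each $\lambda\in\N$. In \eqref{h2} take $\beta(\om)=\arctan\om_i$ and $\phi=\eta(u^n_\lambda-u_\lambda)$ with $\eta\in C_0^\infty(\Omega)$. Then $\|\phi\|_\infty\to0$, while $\nabla\phi$ is bounded and tends to zero weakly-$*$. Equi-integrability and Step~1 give
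\[
\int_\Omega\frac{\eta}{1+\om_i^2}\,N_i^n\cdot(\nabla u_\lambda^n-\nabla u_\lambda)\to0 ,
\]
where $N_i^n$ is the $i$-th row. Hence $\ol{N_i^n\cdot\nabla u_\lambda^n}=\ol{N_i^n}\cdot\ol{\nabla u^n_\lambda}$.

By \eqref{mom}, $\ol{(H^n-\lambda/2)_+}\le c\lambda^{1-p}\ol{(H^n)^p}$ with $\ol{(H^n)^p}<\infty$ a.e. Also $\chi_{\{|u^n|>\lambda\}}\to0$ a.e.\ on $\{|\om_i|<\lambda\}$. In view of Lemma~\ref{local}, Lemma~\ref{divcurl} applies on $K$ with $a^n=\nabla u^n$, $a^n_\lambda=\nabla u^n_\lambda$ and $\tau^n=N_i^n$. Letting $\delta\to0$ and summing over $i$, we obtain
\begin{equation}\label{dcN}
\ol{N^n:\nabla\om^n}=\ol{N^n}:\nabla\om\quad\text{a.e.\ in }\Omega .
\end{equation}

\textbf{3. The extra stress.} Let $z^n=v^n-v$. Since $\nabla v^n=A^n-\ve\om^n$, Step~1 and \eqref{mom} give $\ol{|\nabla z^n|^p}<\infty$ a.e. The skew-symmetric fields $U^n=2\Gamma*(\nabla z^n)^{\sk}$ satisfy $\Div U^n=z^n$ and $U^n\wto0$ in $W^{2,p^-}_{\loc}(\R^d)$. Moreover $\nabla^2U^n=\mathcal T\nabla z^n$, where $\mathcal T$ is a matrix of second order Riesz transforms. Fix a cut-off function $\zeta$ equal to one near $\ol\Omega$, and now let $H^n=\sum_{j\le2}|\nabla^j(\zeta U^n)|$. We claim that
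\begin{equation}\label{tail}
\ol{(H^n-\lambda/2)_+}\le c\lambda^{1-p}\,\ol{|\nabla z^n|^p}\quad\text{a.e.\ in }\Omega .
\end{equation}

Choose $1<s_0<p^-$ and $s_1>p^+$, and let $\pi_\lambda$ be the nearest point projection onto the ball of radius $\lambda$. Write $\nabla z^n=g_0^n+g_1^n$ with $g_1^n=\pi_\lambda(\nabla z^n)-\ol{\pi_\lambda(\nabla z^n)}$. Then $g_i^n\wto0$ in $L^{s_i}$, the functions $|g_i^n|^{s_i}$ are equi-integrable, and Jensen's inequality gives
\[
\ol{|g_i^n|^{s_i}}\le c\lambda^{s_i-p}\,\ol{|\nabla z^n|^p}.
\]
For $\eta\in C_0^\infty(\Omega)$, the commutator $[\mathcal T,\eta]$ has a weakly singular kernel, so it is compact on $L^{s_i}(\Omega)$. Hence $\limsup\|\eta\mathcal Tg_i^n\|_{s_i}\le c\lim\|\eta g_i^n\|_{s_i}$ for every $\eta$, and therefore $\ol{|\mathcal Tg_i^n|^{s_i}}\le c\,\ol{|g_i^n|^{s_i}}$ a.e. In $\Omega$ we have $H^n-|\nabla^2U^n|\to0$ in $L^1$, and
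\[
(|\nabla^2U^n|-\lambda/2)_+\le c\sum_{i=0,1}\lambda^{1-s_i}|\mathcal Tg_i^n|^{s_i}.
\]
This proves \eqref{tail}.

Let $U^n_\lambda$ be the skew-symmetric part of the truncation of $\zeta U^n$ from Lemma~\ref{trunc}, and put $a_\lambda^n=\nabla\Div U_\lambda^n$. We may assume that $U_\lambda^n\to U_\lambda$ in $C^1(\ol\Omega)$. The field $\varphi=\Div(\eta(U^n_\lambda-U_\lambda))$ is solenoidal, and $\nabla\varphi-\eta(a_\lambda^n-\ol{a^n_\lambda})\to0$ uniformly. As $v^n\otimes v^n$ converges in $L^1$, \eqref{h1} yields $\ol{S^n:a_\lambda^n}=\ol{S^n}:\ol{a^n_\lambda}$. By \eqref{tail} and Lemma~\ref{local}, Lemma~\ref{divcurl} applies with $a^n=\nabla z^n$ and $\tau^n=S^n$. Since $A^n-\nabla z^n$ converges a.e.,
\begin{equation}\label{dcS}
\ol{S^n:A^n}=\ol{S^n}:A(v,\om)\quad\text{a.e.\ in }\Omega .
\end{equation}

\textbf{4. Minty's argument.} For a.e.\ $x$ and every matrix $\xi$, monotonicity and \eqref{dcS} give
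\[
0\le\ol{(S^n-S(x,\xi)):(A^n-\xi)}=(\ol{S^n}-S(x,\xi)):(A(v,\om)-\xi).
\]
By continuity in $\xi$, $\ol{S^n}=S$. In the same way \eqref{dcN} gives $\ol{N^n}=N$. Finally, \eqref{lsc} follows from \eqref{dcN}, \eqref{dcS} and the lower bound $-h$ in Assumption~\ref{assS}.
\end{proof}

\section{Existence theorem}\label{s5}

The data are a functional $\F\in X^*$, namely $\F(\varphi,\psi)=\langle f,\varphi\rangle+\langle\ell,\psi\rangle$. By the Hahn--Banach theorem,
\begin{equation}\label{rep}
\F(\varphi,\psi)=\langle F_1,A(\varphi,\psi)\rangle+\langle F_2,\nabla\psi\rangle\qquad\text{with }e^*(\cdot,F_1,F_2)\in L^1(\Omega).
\end{equation}
Let $T_t(\om)$ be the vector with components $t\arctan(\om_i/t)$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain, let $p$ be measurable with $\frac{2d}{d+2}<p^-\le p^+<\infty$, and let Assumptions~\ref{assE} and~\ref{assS} hold. For every $\F\in X^*$ there is $(v,\om)\in X$ such that
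\begin{align}
\langle S-v\otimes v,\nabla\varphi\rangle&=\F(\varphi,0),\label{w1}\\
\langle N,\nabla\psi\rangle+\langle S,\ve\psi\rangle-\lim_{t\to\infty}\langle T_t(\om)\otimes v,\nabla\psi\rangle&=\F(0,\psi)\label{w2}
\end{align}
for all solenoidal $\varphi\in C_0^1(\Omega)^d$ and all $\psi\in C_0^1(\Omega)^m$, and
\begin{equation}\label{en}
\langle S,A(v,\om)\rangle+\langle N,\nabla\om\rangle\le\F(v,\om).
\end{equation}
Moreover, if $\mathcal R_\beta$ is formed with $S-F_1$ and $N-F_2$, then
\begin{equation}\label{ren}
|\mathcal R_\beta(v,\om;\phi)|\le c\|\nabla^2\beta\|_\infty\|\phi\|_\infty\qquad(\beta\in C_b^2,\ \phi\in C_0^1(\Omega)).
\end{equation}
\end{theorem}

\begin{remark}
(i) By dominated convergence, the limit in \eqref{w2} equals $\langle\om\otimes v,\nabla\psi\rangle$ whenever $|\om||v||\nabla\psi|\in L^1$. For the test functions of \cite{KR1} this holds by \cite[Thm.~3.3]{KR1} and H\"older's inequality. Inequality \eqref{en} bounds $\|(v,\om)\|_X$ in terms of the data. So Theorem~\ref{main} contains both existence theorems of \cite{KR1}.

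(ii) The theorem applies to \eqref{model} for every non-trivial $L^2$-solution of \eqref{max} and every bounded Borel function $\hat p$ with $\inf\hat p>\frac{2d}{d+2}$.
\end{remark}

\begin{proof}
By Young's inequality, $S-F_1$ and $N-F_2$ again satisfy Assumption~\ref{assS}. So we may assume that $F_1$, $F_2$ and $\F$ vanish.

\textbf{1. Approximation.} We seek $u^n=(v^n,\om^n)\in X_q$ such that, with $P^n=\frac1n\varrho|\nabla u^n|^{q-2}\nabla u^n$,
\begin{equation}\label{app}
\langle P^n-u^n\otimes v^n,\nabla(\varphi,\psi)\rangle+\langle S^n,A(\varphi,\psi)\rangle+\langle N^n,\nabla\psi\rangle=0
\end{equation}
for all $(\varphi,\psi)\in X_q$. The convective part is strongly continuous and vanishes on the diagonal. The rest is bounded, continuous, monotone and coercive. The theorem on pseudomonotone operators therefore gives a solution. Testing with $u^n$ shows that
\[
\langle S^n,A(v^n,\om^n)\rangle+\langle N^n,\nabla\om^n\rangle\le0,\qquad
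\int_\Omega e(\cdot,A(v^n,\om^n),\nabla\om^n)+\tfrac1n\varrho|\nabla u^n|^q\le c .
\]
Hence $\|P^n\|_1\le cn^{-1/q}$, and $(|P^n|+|N^n|)|\nabla\om^n|$ is bounded in $L^1$.

\textbf{2. Stability.} Estimate \eqref{h1} follows from \eqref{app} with $\psi=0$. Next take $\varphi=0$ and $\psi=\phi\,(\nabla\beta)(\om^n)$, which lies in $Y^m$. The convective term becomes $-\int\beta(\om^n)v^n\cdot\nabla\phi$. The terms containing $\nabla^2\beta$ are at most $c\|\nabla^2\beta\|_\infty\|\phi\|_\infty$. This is \eqref{h2}. So Lemma~\ref{stab} applies to a subsequence converging weakly in $X$.

\textbf{3. Passage to the limit.} Lemma~\ref{stab} turns \eqref{h1} into \eqref{w1} and \eqref{h2} into \eqref{ren}, and it gives \eqref{en}. In \eqref{ren} take $\beta(\om)=t\arctan(\om_i/t)$ and $\phi=\psi_i$. Then $\|\nabla^2\beta\|_\infty\le1/t$, and $(\nabla\beta)(\om)\to e_i$ boundedly a.e.\ as $t\to\infty$. Summing over $i$, we see that the limit in \eqref{w2} exists and has the asserted value.
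\end{proof}

\section{Integrability of the convective term}\label{s6}

We call $(v,\om)\in X$ a \emph{distributional solution} if \eqref{w1} and \eqref{w2} hold and $\om\otimes v\in L^1_{\loc}(\Omega)$. For $k>0$ put
\[
p_k=\frac{2(d+k)}{d+2}.
\]

\subsection{A sufficient condition}

\begin{theorem}\label{thr}
In Theorem~\ref{main}, assume in addition that each $a\in\Omega$ has a neighbourhood in which $|E(x)|\ge c_a|x-a|^k$ with $c_a>0$. If $p^->p_k$, or if $p^-=p_k$ and $k<2$, then $(v,\om)$ is a distributional solution.
\end{theorem}

\begin{proof}
Let $a=0$. If $k<2$, let $s=p_k<2$. Otherwise choose $s\ne d$ with $p_k<s<\min\{p^-,d+2k\}$. Let $r_j=2^{-j}r_0$ with $r_0$ small, and let $[u]_j$ be the quadratic mean of $u$ over $O_j=\{r_j<|x|<4r_j\}$.

The norms $\delta_j=\||x|^{2k/s}\nabla\om\|_{L^s(O_j)}$ form a sequence in $\ell^s$. Put $\alpha=(d+2k)/s-1>0$. By the Sobolev--Poincar\'e inequality, the quadratic mean oscillation of $\om$ on $O_j$ is at most $cr_j^{-\alpha}\delta_j$. Summing the differences of consecutive mean values from the outside gives $(r_j^\alpha[\om]_j)_j\in\ell^s$. In the same way $(r_j^{d/s-1}[v]_j)_j\in\ell^s$ if $s<d$. This remains true if $s>d$ and $v(0)=0$, by summing from the inside. In these cases
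\[
\int_{O_j}|\om||v|\le c\,r_j^{\,d+2-2(d+k)/s}\,a_jb_j\qquad\text{with }(a_j),(b_j)\in\ell^s .
\]
The exponent of $r_j$ is positive unless $s=p_k<2$. In that case it is zero and $(a_jb_j)\in\ell^1$. So the sum over $j$ is finite.

It remains to treat $s>d$ and $v(0)\ne0$. Choose a small ball $B$ about $0$ on which $v\cdot v(0)\ge|v(0)|^2/2$. Take $\phi\in C_0^1(2B)$ with $\phi(x)=v(0)\cdot x$ on $B$. The functions $\beta_t(\om)=t\arctan(\sqrt{1+|\om|^2}/t)$, $t\ge1$, have uniformly bounded first and second derivatives. Since $\om$ is integrable on $2B\setminus B$, \eqref{ren} bounds $\int_B\beta_t(\om)$ independently of $t$. Hence $\om\in L^1(B)$, while $v$ is bounded.
\end{proof}

\subsection{Generic non-existence for the standard model}

\begin{theorem}\label{ex2}
Let $d=2$, $m=1$, $\Omega=B_1(0)$ and $E=(x_1^2-x_2^2,-2x_1x_2)$. Let $S$ and $N$ be given by \eqref{model} with a constant exponent $\frac32<p<2=p_2$. Then the set of $\F\in X^*$ that admit a distributional solution is meagre.
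\end{theorem}

\begin{proof}
The field solves \eqref{max} with $E_0=E$, and $\sigma=|x|^4$. For $\Lambda\in\N$ let $\mathcal D_\Lambda$ be the set of data that have a distributional solution with $\|(v,\om)\|_X+\int_{B_{1/2}(0)}|\om||v|\le\Lambda$. Suppose that $\F_0$ is an interior point of the closure of $\mathcal D_\Lambda$. It suffices to reach a contradiction.

\textbf{1. Concentrated data.} For $r\to0$ we rescale by
\[
\tilde\varphi(y)=r^{2/p-1}\varphi(ry),\qquad\tilde\psi(y)=r^{6/p-1}\psi(ry).
\]
This preserves $\|\nabla\varphi\|_p$ and $\|\nabla\psi\|_{p,\sigma}$. Let $B=B_1(2e_1)$. Let $\Psi\in C_0^\infty(\R^2)$ vanish outside $B$ and be a positive, strictly decreasing function of $|y-2e_1|$ in $B$, with $U=\nabla^\perp\Psi\ne0$ a.e.\ in $B$. With $V(D)=|D|^{p-2}D$ and $\delta>0$, put
\[
\F_r(\varphi,\psi)=\int V(DU):D\tilde\varphi\,dy+\delta\int_B\tilde\psi\,dy .
\]
By Hardy's inequality, $\|\F_r\|_{X^*}$ is small, uniformly in $r$, if $\delta$ and $\Psi$ are small. So there are data in $\mathcal D_\Lambda$ within distance $r$ of $\F_0+\F_r$. Let $(u_r,w_r)$ be the rescaled solutions. Then $\nabla u_r$ is bounded in $L^p(\R^2)$, $u_r$ is bounded in $L^{p^*}(\R^2)$, $w_r$ is bounded in $W^{1,p}(B)$, and
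\begin{equation}\label{small}
\int_B|w_r||u_r|\le\Lambda r^{8/p-4}\to0 .
\end{equation}

\textbf{2. The velocity.} Represent $\F_0$ as in \eqref{rep}. For fixed $\rho$, the tensors $S-V(Dv)$, $v\otimes v$ and $F_1$ tend to zero in $L^{p'}(B_{\rho r}(0))$. Here we use that $|(1+t)^{p-2}t-t^{p-1}|\le1$, that $\sigma\to0$ uniformly on these balls, and that $2p'<p^*$. Hence
\[
\int\big(V(Du_r)-V(DU)\big):D\varphi=o(1)\|\nabla\varphi\|_p
\]
for solenoidal $\varphi\in W^{1,p}_0(B_\rho(0))$. Let $u$ be a weak limit of $u_r$. Test with $\eta(u_r-u)$, where $\eta\ge0$ is a cut-off function, corrected by Bogovski\u\i's operator. The correction tends to zero in $W^{1,p}$. By strict monotonicity, $Du_r\to Du$ locally in measure. So $\int(V(Du)-V(DU)):D\varphi=0$ for all $\varphi$ in the closure of $C^\infty_{0,\Div}(\R^2)$ in the gradient norm. This closure contains $u-U$, whence $u=U$.

Now \eqref{small} shows that $w_r\to0$ in $L^{2p}(B)$, since $2p<p^*$. Suitably normalized stream functions $\Psi_r$ of $u_r$ converge to $\Psi$ in $W^{1,2p}(B)$, hence uniformly. Thus, for small $r$, the function $\eta_r=(\Psi_r-\frac12\max\Psi)_+$ has compact support in $B$. It is bounded in $W^{1,2p}(B)$ and satisfies $u_r\cdot\nabla\eta_r=0$.

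\textbf{3. The micro-rotation.} For some numbers $c_r$ and all $\psi\in W_0^{1,p}(B)$, the rescaled equation \eqref{w2} reads
\[
\int_B|y|^4V(\nabla w_r)\cdot\nabla\psi-c_r\int_Bw_ru_r\cdot\nabla\psi=\delta\int_B\psi+o(1)\|\nabla\psi\|_p .
\]
Indeed, $w_ru_r\in L^{p'}(B)$, the terms of order zero gain a factor $r$ by Poincar\'e's inequality, and the other errors are treated as in Step~2. The convective integral vanishes both for $\psi=\eta_rw_r$ and for $\psi=\eta_r^2$. The first choice gives $\int_B\eta_r|\nabla w_r|^p\to0$. The second then gives $\delta\int_B\eta_r^2\to0$, which contradicts $\Psi_r\to\Psi$.
\end{proof}

\subsection{Optimality in three dimensions}

\begin{theorem}\label{ex3}
Let $d=m=3$, $\Omega=B_1(0)$ and $k\in\N$. Let $E$ be the gradient of the zonal harmonic polynomial of degree $k+1$. Let $\frac{39}{25}<s<\frac85=p_1$ if $k=1$, and $\frac95<s<p_k$ if $k\ge2$. There are an exponent $p$ with three values and $p^-=s$, stresses satisfying Assumption~\ref{assS}, and data $\F\in X^*$ for which no distributional solution satisfies \eqref{en}.
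\end{theorem}

The field solves \eqref{max} with $E_0=E$. It satisfies $|E|\simeq|x|^k$, because the zeros of Legendre polynomials are simple and lie in $(-1,1)$. We shall place ever faster vortices near the origin, each carrying a large micro-rotation, and show that this flow is the only solution. For $k=1$ the vortices have to be stabilized by thin stiff shells.

Write $B_\rho=B_\rho(0)$. Split $B_3\setminus B_2$ into $2n$ shells of equal thickness and call every second one \emph{soft}. Let $\chi_n$ be the indicator function of the part of $B_4\setminus B_2$ outside the soft shells. Let $a_n$ be continuous, equal to $1$ on $[0,2]$, with slope $-2$ on the soft shells and slope $0$ elsewhere. Put $u_n(y)=a_n(|y|)\,e_3\times y$. This field is solenoidal and supported in $\ol{B_3}$.

\begin{lemma}\label{lam}
Let $\frac65<s<2\le P$. There is $c_*$ such that for every $\eta>0$ there is $n$ for which all solenoidal $z\in W^{1,s}(B_4)$ satisfy
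\[
\|z\cdot y\|_{L^2(B_3\setminus B_2)}+\Big|\int u_n\otimes u_n:\nabla z\Big|
\le c_*\big(\|\chi_nDz\|_P+\|z\|_{L^P(B_4\setminus B_3)}+\eta\|z\|_{W^{1,s}(B_4)}\big).
\]
\end{lemma}

\begin{proof}
Fix $\eta$ and take any sequence $z_n$ for which the bracket equals one. It suffices to bound the upper limit of the left-hand side by a constant independent of $\eta$. We may assume that $z_n\wto z$ in $W^{1,s}$ and $z_n\to z$ in $L^2$. Also $u_n\to u$ uniformly.

Let $\nu=y/|y|$ and $\Pi=I-\nu\otimes\nu$. Tangential derivatives commute with $\chi_n$. So $\chi_n\Pi Dz_n\Pi\to\frac12\Pi Dz\,\Pi$ in distributions on $B_3\setminus\ol{B_2}$, and $\Pi Dz\,\Pi$ is bounded in $L^P(B_4\setminus B_2)$ by an absolute constant. Since $\Div z=0$, we have $\partial_\nu(z\cdot\nu)=-\operatorname{tr}(\Pi Dz\,\Pi)$. Integrating inwards from $B_4\setminus B_3$ gives $\|z\cdot\nu\|_{L^P(\partial B_\rho)}\le c$ for $2\le\rho\le3$. This bounds the first term. As $u$ is tangential, $u\otimes u:\nabla z=u\otimes u:\Pi Dz\,\Pi$ on $B_3\setminus B_2$. On $B_2$ the field $u$ is a rigid rotation, so $\int_{B_2}u\otimes u:\nabla z=\frac12\int_{\partial B_2}|u|^2z\cdot\nu$. This bounds the second term.
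\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex3}]
\textbf{1. Construction.} Put $\mu=3+2k$, $P_1=3+k$ and $s_0=\min\{s,\frac95\}$. Let $P=\frac{13}5$ if $k=1$ and $P=\frac\mu2$ if $k\ge2$. Then $s_0\le s<P<P_1$. Since $s<p_k$, we can choose
\[
0<\gamma<3/s,\qquad\alpha<\mu/s,\qquad\alpha+\gamma=5 .
\]
The number $\gamma_0=\max\{\gamma,1\}$ satisfies $\gamma_0<2$ and $\gamma_0P<\mu$.

Let $r_j=100^{-j}$ and $\ell_j=r_j^{1-\mu/s}$. For $j\ge1$ use the variable $y=x/r_j-10e_1$, and write $\tilde z(y)=z(x)$. Define
\begin{gather*}
Q_j=\{|y|<3\},\qquad C_j=\{|y|<1\},\qquad\Sigma_j=\{1<|y|<1+r_j^3\},\\
Z_j=\{r_j<|x|<2r_j\},\qquad G_j=\{r_j<|x|<20r_j\}\setminus\ol{Q_j}.
\end{gather*}
Divide $\{2<|y|<3\}$ into $2n_j$ shells as above. Here $n_j=1$ if $k\ge2$, while for $k=1$ we take $n_j$ from Lemma~\ref{lam} with $\eta=r_j^{3/s-3/P}$. Set $p=s$ on the cores $C_j$ and on the soft shells, $p=P_1$ on all $\Sigma_j$ and $Z_j$, and $p=P$ elsewhere. On $Q_j$ let
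\[
\bar v=r_j^{1-\gamma}u_{n_j}(y),\qquad\bar\om=r_j^{1-\alpha}(1-|y|)_+e_1 ,
\]
and let both vanish elsewhere. Then $\nabla\bar\om\,\bar v=0$, and $\int_{Q_j}|\bar\om||\bar v|$ is a positive number independent of $j$. So $\bar\om\otimes\bar v\notin L^1_{\loc}(\Omega)$.

Let $w=|x|^{-1}$ outside $\bigcup Q_j$, $w=r_j^{-\gamma_0}$ on $Q_j\setminus C_j$, and $w=r_j^{-\gamma_0}+\ell_j$ on $C_j$. The functions $\sigma w^p$, $\sigma|\nabla\bar\om|^p$ and $|D\bar v|^p$ are integrable. For this, note that $\Sigma_j$ contributes $O(r_j^{(2-\gamma_0)P_1})$, and that $D\bar v$ vanishes outside the soft shells. As $|\nabla\bar v|+|\bar\om|\le cw$, both $(\bar v,0)$ and $(0,\bar\om)$ lie in $X$.

With constants $K,K_1\ge1$ to be chosen, $D_0=D-D\bar v$ and $L_0=L-\nabla\bar\om$, define
\begin{gather*}
S^{\sy}=K\big(|D_0|^{p-2}+|D_0|^{s_0-2}\big)D_0,\qquad S^{\sk}=\sigma\,(|R|-K_1w)_+^{p-1}\frac R{|R|},\\
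N_i=\sigma|L_{0,i}|^{p-2}L_{0,i}\quad(i=1,2,3),\qquad\F(\varphi,\psi)=-\sum_j\int_{Q_j}\bar v\otimes\bar v:\nabla\varphi .
\end{gather*}
These stresses satisfy Assumption~\ref{assS}. Below, no constant depends on $K_1$.

\textbf{2. Estimates in the stiff part.} Let $(z,\om)\in X$ and $\cE(z)=\int|Dz|^p+|Dz|^{s_0}$. Let $\kappa=(3/P-1)_+$, so that $1-\mu/P=\kappa/2-1$. On the half ball $\Omega^-=\Omega\cap\{x_1<0\}$ and on each $G_j$ we have $p\ge P$. Apply the inequalities of Korn and Sobolev to $z$ on $\Omega^-$, and Hardy's inequality $\int\sigma|\om/|x||^P\le c\int\sigma|\nabla\om|^P$ on $\Omega^-$. Then apply the inequalities of Korn and Poincar\'e on the rescaled domain $G$ of $G_j$, which does not depend on $j$ and meets the rescaled half ball. This gives
\begin{equation}\label{stiff}
\|\tilde z\|_{W^{1,P}(G)}\le c\,r_j^{-\kappa}\cE(z)^{1/P},\qquad\|\tilde\om\|_{W^{1,P}(G)}\le\epsilon_j\,r_j^{\kappa/2-1},\qquad\epsilon_j\to0 .
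\end{equation}
Since $P_1>3$, Morrey's inequality applies on $Z_j$. It also applies on $\Sigma_j$, after stretching this shell radially by the factor $r_j^{-3}$. As $(\mu+3)/P_1=2$, we obtain
\begin{equation}\label{osc}
\sup_{Z_j}|\om|+\operatorname*{osc}_{\Sigma_j}\om\le c_0/r_j .
\end{equation}
The numbers $\sup_j\epsilon_j$ and $c_0\ge1$ are bounded in terms of $\int\sigma|\nabla\om|^p$.

\textbf{3. The convective terms.} Put $\mathcal Q(z)=\sum_j\int_{Q_j}z\otimes z:\nabla\bar v$. We claim that
\begin{equation}\label{conv}
|\F(z,0)|\le c\big(\cE(z)^{1/P}+\cE(z)^{1/s_0}\big),\qquad|\mathcal Q(z)|\le c(\Lambda)\,\cE(z)\quad\text{if }\cE(z)\le\Lambda .
\end{equation}
In particular $\F\in X^*$. For $k\ge2$ this follows from H\"older's inequality, since $s_0=\frac95$ and $W^{1,9/5}\subset L^{9/2}$.

Let $k=1$, so that $s_0=s$, and write $\cE=\cE(z)$. We have $\|\tilde z\|_{W^{1,s}(B_4)}\le cr_j^{1-3/s}\cE^{1/s}$. By \eqref{stiff}, the bracket in Lemma~\ref{lam} is at most $cr_j^{-2/13}(\cE^{1/P}+\cE^{1/s})$. Moreover, $|z\otimes z:\nabla\bar v|\le cr_j^{-\gamma}|\tilde z||\tilde z\cdot y|$ on the soft shells, and this term vanishes elsewhere. So the $j$-th terms of $\F$ and $\mathcal Q$ are bounded by
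\[
c\,r_j^{50/13-2\gamma}(\cE^{1/P}+\cE^{1/s})\qquad\text{and}\qquad c\,r_j^{50/13-\gamma-3/s}(\cE^{1/P}+\cE^{1/s})\,\cE^{1/s}.
\]
Both series converge, as $\gamma<3/s<\frac{25}{13}$. Since $\frac1P+\frac1s>1$, the claim follows.

\textbf{4. Relative energy.} Let $(v,\om)$ be a distributional solution satisfying \eqref{en}, and put $z=v-\bar v$. We have $\F(\bar v,0)=0$ and $S^{\sk}:R\ge0$. So \eqref{en}, \eqref{conv} and Young's inequality give
\begin{equation}\label{apr}
K\cE(z)+\int_\Omega\sigma|\nabla\om|^p\le cK ,
\end{equation}
with $c$ independent of $K$. By \eqref{conv} we can now fix $K$ such that $|\mathcal Q(z)|\le\frac K2\cE(z)$. This also fixes $c_0$. Testing \eqref{w1} with the partial sums of $\bar v$ and integrating by parts yields $\langle S,\nabla\bar v\rangle=\mathcal Q(z)+\F(z,0)$. Subtracting this from \eqref{en},
\begin{equation}\label{rel}
\tfrac K2\cE(z)+\langle S^{\sk},R-(\nabla\bar v)^{\sk}\rangle+\langle N,\nabla\om\rangle\le0 .
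\end{equation}

\textbf{5. A test function for the micro-rotation.} Fix $t\ge c_0$ and a component $i$. Let $J_{ij}$ be the interval $\om_i(\Sigma_j)$, and pick $m_{ij}\in J_{ij}$. Let $\vartheta_{ij}$ be the primitive, vanishing at $0$, of the indicator function of $[-c_0/r_j,c_0/r_j]\cup J_{ij}$. Define
\[
\psi_i=\begin{cases}\vartheta_{ij}(\om_i)&\text{on }O_j=\{x\in\Omega:r_j<|x|<2r_{j-1}\}\setminus\ol{C_j},\\
\vartheta_{ij}(m_{ij})+\max\{-t\ell_j,\min\{\om_i-m_{ij},t\ell_j\}\}&\text{on }\ol{C_j}\cup\Sigma_j .\end{cases}
\]
These open sets cover $\Omega\setminus\{0\}$ and overlap only in the $Z_j$ and the $\Sigma_j$. There the definitions agree, by \eqref{osc} and $\ell_j\ge1/r_j$. The function $\psi$ has the following properties.
\begin{itemize}
\item $|(\nabla\bar v)^{\sk}+\ve\psi|\le c_1tw$, and $|\psi|\le|\om|$ on $O_j$.
\item $\nabla\psi_i$ is $\nabla\om_i$ times an indicator function.
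\item $\psi_i\nabla\om_i=\nabla b_i$, where $b_i=\int_0^{\om_i}\vartheta_{ij}$ on $O_j$, and $b_i$ is continued into $C_j$ by the matching primitive.
\end{itemize}

Let $\eta_j$ be a smooth cut-off function that vanishes for $|x|\le2r_j$ and equals one for $|x|\ge3r_j$, with $|\nabla\eta_j|\le c/r_j$. By a partition of unity, $\eta_j\psi$ is a finite sum of smooth cut-offs times bounded Lipschitz functions of the $\om_i$. Replacing $\om$ by its smooth approximations, we obtain compactly supported Lipschitz functions that converge boundedly a.e., with gradients converging weakly in $L^{p(\cdot)}(\sigma)$. Away from the origin $\nabla\om\,v$ is integrable, since $s>\frac32$. So $\eta_j\psi$ may be used in \eqref{w2}.

The convective term equals $-\sum_i\int b_i\,v\cdot\nabla\eta_j$. By \eqref{stiff} it is at most $cr_j^2\|\tilde\om\|_{L^3(G)}^2\|\tilde v\|_{L^3(G)}\le c\epsilon_j^2$ in modulus. Also $\int|N||\psi||\nabla\eta_j|\le c\epsilon_j$. Letting $j\to\infty$ gives
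\begin{equation}\label{tst}
\langle S^{\sk},\ve\psi\rangle+\langle N,\nabla\psi\rangle=0 .
\end{equation}

\textbf{6. Uniqueness.} Let $g_{ij}^t=(|\tilde\om_i-m_{ij}|/\ell_j-t)_+\in W^{1,s}_0(B_1)$ and $\Phi(t)=\sum_{i,j}|\{g^t_{ij}>0\}|$. Assume that $c_1t\le K_1$, and subtract \eqref{tst} from \eqref{rel}. The integrand containing $S^{\sk}$ is at least $\sigma(|R|-K_1w)_+^p$. The integrand $N:\nabla(\om-\psi)$ is non-negative outside the cores. On $C_j$, its $i$-th summand vanishes where $g_{ij}^t=0$, and elsewhere it is at least $c^{-1}\sigma|\nabla\om_i|^s-c\sigma|\nabla\bar\om|^s$. We rescale, using $\sigma\simeq r_j^{\mu-3}$ on $C_j$ and $\alpha s<\mu$, and obtain
\begin{equation}\label{dg}
\cE(z)+\int_\Omega\sigma(|R|-K_1w)_+^p+\sum_{i,j}\|\nabla g^t_{ij}\|_s^s\le c\,\Phi(t).
\end{equation}
The embedding $W_0^{1,s}(B_1)\subset L^{3s/2}(B_1)$ gives, for $t'>t$,
\[
(t'-t)^{3s/2}\,\Phi(t')\le c\Big(\sum_{i,j}\|\nabla g_{ij}^t\|_s^s\Big)^{3/2}\le c\,\Phi(t)^{3/2}.
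\]
The first of these inequalities and \eqref{apr} show that $\Phi(c_0+1)\le c$. By Stampacchia's iteration \cite[Ch.~II, Lemma~B.1]{KS}, there is $t_1$, independent of $K_1$ and of the solution, such that $\Phi(t_1)=0$ provided the inequalities hold for $t\le t_1$. We therefore fix $K_1\ge c_1t_1$. Then \eqref{dg} gives $v=\bar v$ and $S^{\sk}=0$.

Finally, test \eqref{w2} with $\eta_jT_1(\om-\bar\om)$. The convective term vanishes, because $\nabla\bar\om\,\bar v=0$ and $\bar v=0$ on $G_j$. Letting $j\to\infty$ as before, we get $\nabla\om=\nabla\bar\om$, and so $\om=\bar\om$. This contradicts $\om\otimes v\in L^1_{\loc}(\Omega)$.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{ex3} is discontinuous, and the stresses are designed for the purpose. For \eqref{model} with constant $p$, we have proved the optimality of $p_k$ only when $d=k=2$. Theorem~\ref{main} applies in all these examples, so there the truncation in \eqref{w2} cannot be avoided.
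\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ABM} G. Alberti, D. Bate, A. Marchese, On the closability of differential operators, J. Funct. Anal. 289 (2025), 111029.
\bibitem{Al} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986), 1--28.
\bibitem{Ba} J. M. Ball, A version of the fundamental theorem for Young measures, Lecture Notes in Phys. 344 (1989), 207--215.
\bibitem{BH} B. Bojarski, P. Haj\l asz, Pointwise inequalities for Sobolev functions and some applications, Studia Math. 106 (1993), 77--92.
\bibitem{BDS} D. Breit, L. Diening, S. Schwarzacher, Solenoidal Lipschitz truncation for parabolic PDEs, Math. Models Methods Appl. Sci. 23 (2013), 2671--2700.
\bibitem{BuDS} M. Bul\'\i\v{c}ek, L. Diening, S. Schwarzacher, Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems, Anal. PDE 9 (2016), 1115--1151.
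\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$, C. R. Math. 349 (2011), 175--178.
\bibitem{DR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016), 1017--1039.
\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o, M. R\r{u}\v{z}i\v{c}ka, Lebesgue and Sobolev Spaces with Variable Exponents, Springer, 2011.
\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, ESAIM Control Optim. Calc. Var. 14 (2008), 211--232.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{ER} W. Eckart, M. R\r{u}\v{z}i\v{c}ka, Modeling micropolar electrorheological fluids, Int. J. Appl. Mech. Eng. 11 (2006), 813--844.
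\bibitem{ERW} F. Ettwein, M. R\r{u}\v{z}i\v{c}ka, B. Weber, Existence of steady solutions for micropolar electrorheological fluid flows, Nonlinear Anal. 125 (2015), 1--29.
\bibitem{FMS} J. Frehse, J. M\'alek, M. Steinhauer, On analysis of steady flows of fluids with shear-dependent viscosity based on the Lipschitz truncation method, SIAM J. Math. Anal. 34 (2003), 1064--1083.
\bibitem{KR1} A. Kaltenbach, M. R\r{u}\v{z}i\v{c}ka, Existence of steady solutions for a general model for micropolar electrorheological fluid flows, arXiv:2112.06512.
\bibitem{KR2} A. Kaltenbach, M. R\r{u}\v{z}i\v{c}ka, Existence of steady solutions for a model for micropolar electrorheological fluid flows with not globally log-H\"older continuous shear exponent, arXiv:2112.08026.
\bibitem{KS} D. Kinderlehrer, G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.
\bibitem{Liu} F.-C. Liu, A Luzin type property of Sobolev functions, Indiana Univ. Math. J. 26 (1977), 645--651.
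\bibitem{Zh} V. V. Zhikov, Weighted Sobolev spaces, Sb. Math. 189 (1998), 1139--1170.
\end{thebibliography}

\end{document}
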